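\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\ue}{\mathbf{u}}
\newcommand{\ix}{\mathbf{x}}
\newcommand{\en}{\mathbf{n}}
\newcommand{\qu}{\mathbf{q}}
\newcommand{\er}{\mathbf{r}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pe}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rmq}[theo]{Remark}

\title{Multidimensional potential Burgers turbulence:\\ a short pathwise proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
Let $\ue=\nabla\psi$ solve the randomly forced equation
\[
\ue_t+(\nabla f(\ue)\cdot\nabla)\ue-\nu\Delta\ue=\nabla\eta,\qquad \ix\in\T^d,\quad 0<\nu\le1,
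\]
with a strongly convex $f$. Boritchev proved that the averaged $W^{m,p}$ norms of $\ue$ have the exact order $\nu^{-\max(0,m-1/p)}$, whatever the initial condition. We give a short proof of this theorem which uses neither stochastic calculus nor Gagliardo--Nirenberg inequalities. The upper bounds come from the maximum principle and Duhamel's formula. The lower bounds come from one deterministic energy identity, on the event that the force imitates a single plane-wave kick.

The proof also yields the upper bounds in $W^{m,\infty}$, $m\ge1$, and in $W^{m,1}$, $m\ge2$, which the original theorem does not contain. The laws for the structure functions and the energy spectrum follow.

\section*{Abbreviations}

\begin{itemize}
\item 1d, multi-d: one-dimensional, multidimensional
\end{itemize}

\section{Introduction}

\subsection{Burgers turbulence}

Gradient solutions of the generalised Burgers equation
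\begin{equation}\label{Bur}
\ue_t+(\nabla f(\ue)\cdot\nabla)\ue-\nu\Delta\ue=\nabla\eta,\qquad \ue=\nabla\psi,\qquad \ix\in\T^d=(\R/\Z)^d,
\end{equation}
are a standard test case for theories of turbulence; see the survey \cite{BK07}. When the viscosity $\nu$ is small, one expects $\ue$ to vary slowly outside layers of thickness $\nu$, across which it drops by an amount of order $1$. These layers are called \emph{cliffs}. In a cliff the $m$-th derivatives of $\ue$ should have size $\nu^{-m}$, so for $m\ge1$ their $L_p$ norms should have size $\nu^{-(m-1/p)}$. The same picture predicts the moments of the increments of $\ue$ and a $k^{-2}$ energy spectrum \cite{AFLV92,BK07}.

\subsection{State of the art and setting}

In 1d, matching upper and lower bounds for Sobolev norms are due to Biryuk \cite{Bir01} in the deterministic case and to Boritchev \cite{BorK,BorW} for random forces. The 1d theory is presented in the book \cite{BK21} and in the review \cite{Kuk23}. The multi-d theorem is due to Boritchev \cite[Theorems 6.1 and 6.2]{Bor}, and we know of no other proof of it. We work under the same hypotheses.

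The proof in \cite{Bor} has to overcome two obstacles. First, the upper bounds are obtained from $H^m$ energy estimates and interpolation, and the right exponents are those of the 1d Gagliardo--Nirenberg inequalities. The Sobolev norms are therefore rebuilt from restrictions to rational lines, using an algebraic lemma on powers of linear forms. Second, for $d\ge2$ the nonlinearity contributes to the energy balance. This is handled by conditioning on all modes of the noise but one, proving a second, anisotropic one-sided estimate with conditional moments, and applying It\^o's formula in the remaining mode.

We argue instead for one path of the noise at a time.

\begin{itemize}
\item Once $\ue$ is bounded, Duhamel's formula over a time of order $\nu$ shows that each further derivative costs a factor $\nu^{-1}$. The exponent $p$ does not change in this step, so the dimension plays no role.
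\item With positive probability the force is almost absent for a long time, then gives one short kick in a single Fourier mode, and is then almost absent again. The kick creates an almost 1d flow with a known energy. This energy later disappears, and for an almost 1d flow only the viscosity can remove it. This forces cliffs to exist, and the remaining lower bounds are read off from them.
\end{itemize}

Several ingredients are borrowed. Lemma~\ref{onesided} is the Oleinik--Kruzhkov argument \cite{Kru64} in the forced form of \cite{BorW,Bor}; we run it in all directions at once and keep track of the length of the time interval. The idea of making the flow almost 1d, so that the nonlinear term is almost an exact derivative, comes from \cite[Section 5]{Bor}. Periods of small noise are used in \cite{IK03}, and following a prescribed path of the noise is a usual device in ergodic theory. Deducing dissipation from the decay of the energy is the 1d argument of \cite{Bir01}. The time weight in Lemma~\ref{smoothing} is familiar from the theory of mild solutions \cite{Kato}. Section~\ref{turb} follows the reasoning of \cite{AFLV92,BorW,Bor}. What is new is the use of a prescribed kick and of smoothing at the viscous scale in place of the two constructions described above. No estimate from these works is assumed. We do not discuss the stationary measure, which is a separate subject of \cite{Bor}.

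\subsection{Plan of the paper}

Section~\ref{nota} fixes the setting and Section~\ref{results} describes the results. The pathwise upper and lower bounds are proved in Sections~\ref{upper} and~\ref{lower}. Averaging them in Section~\ref{main} completes the proof of the main theorem. Section~\ref{turb} contains the applications to increments and to the spectrum.

\section{Notation and setup}\label{nota}

\subsection{Functions, indices, derivatives}

Let $d\ge2$, and let $\e_1,\dots,\e_d$ be the standard basis of $\R^d$. For a scalar function $g$ and $\xi\in\R^d$ we write $g_\xi=\xi\cdot\nabla g$ and $g_j=\partial g/\partial x_j$. The tensor of spatial derivatives of order $m$ is $D^mg$, and tensors carry the Euclidean norm. The point $\tilde\ix_j\in\T^{d-1}$ is $\ix$ with $x_j$ omitted, and $g(\tilde\ix_j)$ is the restriction of $g$ to the corresponding line, viewed as a function of $x_j\in\T^1$.

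\subsection{Sobolev spaces}

On $\T^d$ or $\T^1$, we write $|\cdot|_p$ for the $L_p$ norm and set
\[
|g|_{m,p}=|D^mg|_p,\qquad |g|_{C^k}=\sum_{m\le k}|g|_{m,\infty},\qquad \gamma=\gamma(m,p)=\max(0,m-1/p).
\]
Differentiating the Gaussian kernel gives
\begin{equation}\label{heat}
|De^{t\Delta}g|_p\le C(d)\,t^{-1/2}|g|_p,\qquad t>0,\quad 1\le p\le\infty.
\end{equation}
Periodicity turns a one-sided bound on the Hessian into two-sided information.

\begin{lemm}\label{semi}
Let $g\in C^\infty(\T^d)$ satisfy $g_{\xi\xi}\le\kappa$ for all unit vectors $\xi$. Then
\[
|\nabla g|_\infty\le\sqrt d\,\kappa,\qquad |g|_{2,1}\le2d\kappa,\qquad \int_{\T^1}|g_{jj}|\,dx_j\le2\kappa\quad\text{for all }j,\ \tilde\ix_j.
\]
\end{lemm}

\begin{proof}
On a line parallel to $\e_j$ the function $g_{jj}$ has mean zero, so its positive and negative parts both have integral at most $\kappa$. This gives the third bound. It also gives $|g_j|\le\kappa$, because $g_j$ vanishes somewhere on the line. Finally, the matrix $\kappa\,\mathrm{Id}-D^2g$ is nonnegative. Its norm is therefore at most its trace $d\kappa-\Delta g$, whose integral is $d\kappa$.
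\end{proof}

\subsection{Random setting}\label{rand}

The force is $\eta=\partial w/\partial t$, where
\[
w(t,\ix)=\sum_{j\ge1}b_jB_j(t)\varphi^j(\ix).
\]
The $B_j$ are independent standard Brownian motions. The $\varphi^j$ enumerate the functions $\cos(2\pi\en\cdot\ix)$ and $\sin(2\pi\en\cdot\ix)$, with one $\en$ taken from each pair $\pm\en\in\Z^d\setminus\{0\}$. The coefficients $b_j$ decay faster than any power of $|\en|$ and are not all zero.

\emph{We fix a mode $\varphi=\varphi^j$ with $b_j\ne0$, call its wave vector $\qu$, and fix an index $i$ with $q_i\neq0$.} The next lemma is all the probability theory we need.

\begin{lemm}\label{noise}
Let $k\ge0$ and $T,\epsilon>0$, and let $\chi\in C([0,T])$ with $\chi(0)=0$. The random variable
\[
\max_{0\le s\le T}|w(a+s)-w(a)-\chi(s)\varphi|_{C^k}
\]
has a law independent of $a\ge0$, has finite moments of all orders, and is at most $\epsilon$ with positive probability.
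\end{lemm}

\begin{proof}
The increments of $w$ are stationary, so take $a=0$. By Minkowski's inequality, the series
$\sum_j|b_j|\,|\varphi^j|_{C^k}\max_{[0,T]}|B_j|$
converges in every $L_r(\Omega)$, $r<\infty$. This gives the moments. Choose $J$ so that $\varphi$ is among the first $J$ modes and the sum over $j>J$ is at most $\epsilon/2$ with positive probability. This sum and $B_1,\dots,B_J$ are independent. To conclude, recall that with positive probability a Brownian motion stays within any given distance of any given continuous function on $[0,T]$ vanishing at $0$.
\end{proof}

\subsection{Preliminaries}

The function $f$ is smooth and strongly convex, and its derivatives grow polynomially:
\begin{equation}\label{f}
D^2f\ge\sigma\,\mathrm{Id},\quad\sigma>0;\qquad |D^mf(z)|\le C_m(1+|z|)^{h(m)},\quad h:=h(1)\in[1,2).
\end{equation}
The initial potential $\psi(0)$ is smooth. Equation \eqref{Bur} means that $\ue=\nabla\psi$, where $v=\psi-w$ is $C^1$ in time with values in every $C^k(\T^d)$ and
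\begin{equation}\label{HJ}
v_t+f(\ue)=\nu\Delta\psi.
\end{equation}
For almost every path of $w$ this is a classical semilinear heat equation. Its unique local solution persists while $\ue$ stays bounded, and so it is global by Lemmas~\ref{semi} and~\ref{onesided}. Adding a smooth time-independent function to $w$, with $\psi$ unchanged, preserves \eqref{HJ}. We use this to normalise $w$.

Put $\cL=\partial_t+\nabla f(\ue)\cdot\nabla-\nu\Delta$. Differentiating \eqref{HJ} along a constant vector $\xi$ gives
\begin{align}
\cL v_\xi&=\nu\Delta w_\xi-\nabla f(\ue)\cdot\nabla w_\xi,\label{first}\\
\cL v_{\xi\xi}&=\nu\Delta w_{\xi\xi}-\nabla f(\ue)\cdot\nabla w_{\xi\xi}-D^2f(\ue)\nabla\psi_\xi\cdot\nabla\psi_\xi.\label{second}
\end{align}
Finally, we set
\[
\kappa(t)=\max_{\ix\in\T^d,\ |\xi|=1}\psi_{\xi\xi}(t,\ix).
\]

\subsection{Agreements}

The letters $c,C$ stand for positive deterministic constants that may change from line to line. They depend on $d$, $f$, the law of $w$, the choice of $\varphi$ and $i$, and any parameters shown. They never depend on $\nu\in(0,1]$, on time or on the initial condition. We write $X\lesssim Y$ for $X\le CY$, and $X\sim Y$ for $X\lesssim Y\lesssim X$, with any parameters placed above the symbol.

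\section{Main results}\label{results}

The main result is Theorem~\ref{avoir}: there is a constant $T_0$ such that
\[
\Big(\frac1T\int_t^{t+T}\E|\ue(s)|_{m,p}^\alpha\,ds\Big)^{1/\alpha}\overset{m,\alpha}{\sim}\nu^{-\gamma},\qquad t,T\ge T_0,
\]
for all $m\ge0$, $p\in[1,\infty]$ and $\alpha>0$. The upper bound also holds for the maximum over a unit time interval, and for $\gamma=0$ no time average is needed. Theorem~\ref{avoirlinfty} is the corresponding statement for the restrictions of $\psi_i$ to lines parallel to $\e_i$. Together they contain Theorems 6.1 and 6.2 of \cite{Bor}.

As consequences, Theorem~\ref{incr} shows that the structure function of order $p$ behaves as $\ell^{\min(1,p)}$ for $\nu\lesssim\ell\le\ell_0$, and Theorem~\ref{spectr} gives the $k^{-2}$ law for the energy spectrum.

\section{Upper estimates for Sobolev norms}\label{upper}

The first lemma serves twice. It bounds the solution for any noise, and it makes the solution decay when the noise is small.

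\begin{lemm}\label{onesided}
Let $a\ge0$, $T>0$ and $W=\max_{s\in[a,a+T]}|w(s)-w(a)|_{C^4}$. Then
\[
\kappa(a+T)\le\frac CT\,\Lambda^{1/(2-h)},\qquad\text{where }\Lambda=1+(1+T)^2W.
\]
\end{lemm}

\begin{proof}
We may take $a=0$ and $w(0)=0$. Let $N\ge0$ be the maximum of $tv_{\xi\xi}(t,\ix)$ over $t\in[0,T]$, $\ix\in\T^d$ and $|\xi|=1$. Since $T\kappa(T)\le N+\Lambda$, it suffices to bound $N$, and we may assume $N\ge2\Lambda$. Lemma~\ref{semi} gives $t|\ue|\le\sqrt d\,N+TW$ on $[0,T]\times\T^d$, so
\[
t^2W(1+|\ue|)^h=t^{2-h}W(t+t|\ue|)^h\le C(1+T)^2W(1+N+W)^h\le C\Lambda N^h.
\]
At a point where the maximum is attained we have $t>0$, $(tv_{\xi\xi})_t\ge0$, $\nabla v_{\xi\xi}=0$ and $\Delta v_{\xi\xi}\le0$. Hence $t^2\cL v_{\xi\xi}\ge-N$ there. At the same point, $t|\nabla\psi_\xi|\ge t\psi_{\xi\xi}\ge N-\Lambda\ge N/2$. Multiplying \eqref{second} by $t^2$ and using \eqref{f}, we obtain
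\[
\sigma N^2/4\le N+C\Lambda N^h.
\]
As $1\le h<2$, this gives $N\le C\Lambda^{1/(2-h)}$.
\end{proof}

For $t\ge2$, put $W_k(t)=\max_{s\in[t-2,t]}|w(s)-w(t-2)|_{C^k}$.

\begin{lemm}\label{smoothing}
For every $m\ge0$ there is $C=C(m)$ such that
\[
\kappa(t)+\nu^{\gamma}|\ue(t)|_{m,p}\le C\big(1+W_{m+4}(t)\big)^C,\qquad t\ge2,\quad p\in[1,\infty].
\]
\end{lemm}

\begin{proof}
Write $K$ for any quantity of the form on the right. We show by induction on $m$ that $|\ue|_{m,p}\le K\nu^{-\gamma}$ on the interval $I_m=[t-2^{-m},t]$, for all $p$.

Lemma~\ref{onesided} with $T=1$ gives $\kappa\le K$ on $I_0$. By Lemma~\ref{semi}, this settles $m=0$ and $(m,p)=(1,1)$. Since $|\ue|_{1,p}\le|\ue|_{1,1}^{1/p}|\ue|_{1,\infty}^{1-1/p}$, for $m=1$ only $p=\infty$ remains. In the induction step we may thus assume that $\gamma=m-1/p\ge1$.

Write \eqref{HJ} as $v_t-\nu\Delta v=F$, with $F=\nu\Delta w-f(\ue)$. By the chain rule, $D^m(f(\ue))$ is a sum of products of a derivative of $f$ at $\ue$ with $D^{j_1}\ue,\dots,D^{j_n}\ue$, where $j_l\ge1$ and $j_1+\dots+j_n=m$. If $n\ge2$, we apply the induction hypothesis to $D^{j_1}\ue$ in $L_p$ and to the other factors in $L_\infty$. The product then has $L_p$ norm at most $K\nu^{-\gamma}$. So on $I_{m-1}$,
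\[
|v|_{m,p}\le K\nu^{1-\gamma},\qquad |F|_{m,p}\le K\big(|v|_{m+1,p}+\nu^{-\gamma}\big).
\]
For $[a,a+\nu s]\subset I_{m-1}$, Duhamel's formula reads
\[
v(a+\nu s)=e^{\nu^2s\Delta}v(a)+\nu\int_0^se^{\nu^2(s-r)\Delta}F(a+\nu r)\,dr.
\]
Apply $D^{m+1}$ and let one derivative fall on the heat kernel. By \eqref{heat}, the function $y(s)=\nu^\gamma|v(a+\nu s)|_{m+1,p}$ satisfies an inequality free of $\nu$:
\[
y(s)\le Ks^{-1/2}+K\int_0^s(s-r)^{-1/2}\big(y(r)+1\big)\,dr.
\]
Fix such a $K\ge2^m$ and put $\tau=(2\pi K)^{-2}\le2^{-m}$. Every point of $I_m$ has the form $a+\nu\tau$ with $a\in I_{m-1}$. For this $a$, let $Y=\max_{s\in[0,\tau]}s^{1/2}y(s)$, which is finite. Since $\int_0^s(s-r)^{-1/2}r^{-1/2}dr=\pi$, we have
\[
Y\le K+Y/2+2K\tau.
\]
Therefore $Y\le3K$ and $y(\tau)\le6\pi K^2$. As $\ue=\nabla v+\nabla w$, the induction step is complete.
\end{proof}

\section{Lower estimates for Sobolev norms}\label{lower}

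Let $R\ge2$ be a constant, to be chosen in Lemma~\ref{kick}, and let $t_0\ge R^2$. In this section we move the origin of time to $t_0$ and normalise $w$ by $w(-R^2)=\varphi$. Put
\[
\beta(t)=1\quad(t\le0),\qquad \beta(t)=\max(1-Rt,0)\quad(t\ge0).
\]
For $k\ge5$, consider the event
\begin{equation}\label{event}
Z_k=Z_k(t_0)=\big\{\,|w(t)-\beta(t)\varphi|_{C^k}\le R^{-4}\ \text{ for all }t\in[-R^2,R]\,\big\}.
\end{equation}
On this event the force is negligible, apart from a kick $-\nabla\varphi$ delivered during $[0,1/R]$. The events $Z_k$ decrease with $k$. By Lemma~\ref{noise}, $\Pe(Z_k)$ is positive and independent of $t_0$.

On $Z_k$ we have $W_k(t)\le|\varphi|_{C^k}+2$ for $t\in[0,R]$. Hence Lemma~\ref{smoothing} gives
\begin{equation}\label{bounds}
\kappa(t)\le C,\qquad|\ue(t)|_{m,p}\le C(m)\nu^{-\gamma}\qquad(0\le t\le R,\ \ m\le k-4),
\end{equation}
with constants independent of $R$. In particular, on $Z_5$ the dissipation rate
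\[
\cD(t)=\nu\int_{\T^d}\psi_{ii}\,\Delta\psi
\]
satisfies $|\cD(t)|\le C\nu|\ue(t)|_{1,2}^2\le C$ for $t\in[0,R]$.

\begin{lemm}\label{kick}
If $R$ is a large enough constant, then on $Z_5$
\[
\int_0^R\cD(t)\,dt\ge1\qquad\text{and}\qquad|\psi_i(1/R)|_2\ge1.
\]
\end{lemm}

\begin{proof}
The constants in this proof do not depend on $R$.

\emph{Step 1: decay.} Apply Lemma~\ref{onesided} on $[-R^2,0]$ and on $[1/R,R]$. In both cases $\Lambda\le3$, so by Lemma~\ref{semi} we get $|\ue(0)|_\infty\le CR^{-2}$ and $|\ue(R)|_\infty\le CR^{-1}$. For $v=\psi-w$ this means
\begin{equation}\label{ends}
|\nabla v(0)+\nabla\varphi|_\infty\le CR^{-2},\qquad|\nabla v(R)|_\infty\le CR^{-1}.
\end{equation}

\emph{Step 2: the flow stays almost parallel to $\qu$.} The $j$-th component of $\nabla v-v_i\qu/q_i$ is $v_\xi$, where $\xi=\e_j-(q_j/q_i)\e_i$. Since $\xi\cdot\qu=0$, we have $\varphi_\xi=0$. Thus $|v_\xi(0)|\le CR^{-2}$ by \eqref{ends}, and $|\cL v_\xi|\le CR^{-4}$ on $[0,R]$ by \eqref{first}, \eqref{event} and \eqref{bounds}. The maximum principle gives $|v_\xi|\le CR^{-2}$ on $[0,R]$. Adding $\nabla w$, we find
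\begin{equation}\label{parallel}
|\ue-v_i\qu/q_i|_\infty\le C\big(R^{-2}+\beta(t)\big),\qquad0\le t\le R.
\end{equation}

\emph{Step 3: energy balance.} Multiply \eqref{HJ} by $-v_{ii}$ and integrate over $\T^d$. The function $v_{ii}f(v_i\qu/q_i)$ is the $x_i$-derivative of a function of $v_i$, so its integral vanishes. Hence
\[
\frac12\frac d{dt}|v_i|_2^2+\cD=\int_{\T^d}v_{ii}\big(f(\ue)-f(v_i\qu/q_i)\big)+\nu\int_{\T^d}w_{ii}\,\Delta\psi.
\]
By \eqref{bounds}, both arguments of $f$ are bounded and $|v_{ii}|_1+|\Delta\psi|_1\le C$. By \eqref{parallel} and \eqref{event}, the right-hand side is at most $C(R^{-2}+\beta(t))$ in absolute value. The integral of this bound over $[0,R]$ is at most $C/R$. Since $\frac12|\varphi_i|_2^2=\pi^2q_i^2\ge\pi^2$, the first estimate in \eqref{ends} now yields
\[
\frac12|v_i(t)|_2^2+\int_0^t\cD(s)\,ds\ge\pi^2-\frac CR,\qquad0\le t\le R.
\]
For $t=R$, the first term is at most $CR^{-2}$ by \eqref{ends}. For $t=1/R$, the second term is at most $C/R$, and $|v_i-\psi_i|\le R^{-4}$. Both claims follow for large $R$.
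\end{proof}

From now on $R$ is fixed, and constants may depend on it. We next show that the dissipation produces cliffs.

\begin{lemm}\label{cliffs}
On $Z_5$ there is a set $G\subset[0,R]$ of measure at least $c$, and for each $t\in G$ a set $A_t\subset\T^{d-1}$ of measure at least $c$, with the following property. If $m\ge1$ and $Z_{m+5}$ occurs, then for $t\in G$ and $\tilde\ix_i\in A_t$ the function $g=\psi_i(t,\tilde\ix_i)$ satisfies
\[
|g^{(m)}|\ge c(m)\nu^{-m}\quad\text{on an interval of length }c(m)\nu.
\]
\end{lemm}

\begin{proof}
Let $G=\{t\in[0,R]:\cD(t)\ge1/(2R)\}$. Since $\cD\le C$, Lemma~\ref{kick} shows that $G$ has measure at least $c$. For $t\in G$, the Cauchy--Schwarz inequality, \eqref{bounds} and the last bound of Lemma~\ref{semi} give
\[
c\le\cD^2\le\nu^2|\Delta\psi|_2^2\,|\psi_{ii}|_2^2\le C\nu|\psi_{ii}|_2^2\le C\int_{\T^{d-1}}\nu|\psi_{ii}(t,\tilde\ix_i)|_\infty\,d\tilde\ix_i.
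\]
The last integrand is at most $C$ by \eqref{bounds}. It is therefore at least $c$ on a set $A_t$ of measure at least $c$.

Take a line in $A_t$ and put $a_j=\nu^j|g^{(j)}|_\infty$. Then $a_1\ge c$, and on $Z_{m+5}$ we have $a_0,\dots,a_{m+1}\le C(m)$. By Taylor's formula,
\[
|g^{(j)}|_\infty\le\frac2s|g^{(j-1)}|_\infty+\frac s2|g^{(j+1)}|_\infty,\qquad s>0.
\]
Optimising in $s$ gives Landau's inequality $a_j^2\le4a_{j-1}a_{j+1}$. Using it for $j=1,\dots,m-1$ in turn, we get $a_m\ge c(m)$. Finally, since $a_{m+1}\le C(m)$, the function $|g^{(m)}|$ stays above half of its maximum on an interval of length $c(m)\nu$.
\end{proof}

\section{Sobolev norms: main theorem}\label{main}

We return to the original time variable, so that now $G\subset[t_0,t_0+R]$. Set $T_0=R^2+1$.

\begin{theo}\label{avoir}
Let $m\ge0$, $p\in[1,\infty]$ and $\alpha>0$. Then
\begin{align}
\Big(\frac1T\int_t^{t+T}\E|\ue(s)|_{m,p}^\alpha\,ds\Big)^{1/\alpha}&\overset{m,\alpha}{\sim}\nu^{-\gamma},&&t,T\ge T_0,\label{A}\\
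\Big(\E\max_{s\in[t,t+1]}|\ue(s)|_{m,p}^\alpha\Big)^{1/\alpha}&\overset{m,\alpha}{\lesssim}\nu^{-\gamma},&&t\ge2.\label{B}
\end{align}
If $\gamma=0$, that is, if $m=0$ or $m=p=1$, then also
\begin{equation}\label{C}
\big(\E|\ue(t)|_{m,p}^\alpha\big)^{1/\alpha}\overset{\alpha}{\sim}1,\qquad t\ge T_0.
\end{equation}
\end{theo}

\begin{theo}\label{avoirlinfty}
Let $i$ be the index fixed in Section~\ref{rand}. For $m\ge1$ and $\alpha>0$,
\begin{equation}\label{D}
\Big(\frac1T\int_t^{t+T}\E\int_{\T^{d-1}}|\psi_i(s,\tilde\ix_i)|_{m,\infty}^\alpha\,d\tilde\ix_i\,ds\Big)^{1/\alpha}\overset{m,\alpha}{\sim}\nu^{-m},\qquad t,T\ge T_0.
\end{equation}
The upper bound holds for every index in place of $i$. It also holds for $t\ge2$ if the time average is replaced by a maximum over $[t,t+1]$ inside the expectation.
\end{theo}

\begin{proof}[Proof of Theorems~\ref{avoir} and~\ref{avoirlinfty}]
\emph{Upper bounds.} For $s\in[t,t+1]$ we have
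\[
W_k(s)\le2\max_{r\in[t-2,t+1]}|w(r)-w(t-2)|_{C^k}.
\]
So \eqref{B} follows from Lemma~\ref{smoothing} and from Lemma~\ref{noise} with $\chi=0$. It implies all the other upper bounds, because $|\psi_j(s,\tilde\ix_j)|_{m,\infty}\le|\ue(s)|_{m,\infty}$.

\emph{Lower bounds for $\gamma=0$.} Let $t\ge T_0$. On $Z_5(t-1/R)$, Lemma~\ref{kick} and \eqref{bounds} give
\[
1\le|\psi_i(t)|_2^2\le C|\psi_i(t)|_1.
\]
Now $|\ue|_p\ge|\psi_i|_1$. Also $|\ue|_{1,1}\ge|\psi_{ii}|_1\ge|\psi_i|_1$, since $\psi_i$ has a zero on each line parallel to $\e_i$. As $\Pe(Z_5)>0$, this proves \eqref{C}, and hence \eqref{A} for $\gamma=0$.

\emph{Lower bounds for $m\ge1$.} Let $t_0\ge R^2$. On $Z_{m+5}(t_0)$, Lemma~\ref{cliffs} shows that for $s\in G$
\[
|\ue(s)|_{m,p}\ge c(m)\nu^{-m+1/p},\qquad\int_{\T^{d-1}}|\psi_i(s,\tilde\ix_i)|_{m,\infty}^\alpha\,d\tilde\ix_i\ge c(m,\alpha)\nu^{-m\alpha}.
\]
The event has probability at least $c(m)$, and $G$ has measure at least $c$. This gives the lower bounds in \eqref{A} and \eqref{D} for averages over $[t_0,t_0+R]$. For $t,T\ge T_0$, the interval $[t,t+T]$ contains at least $T/(2R)$ non-overlapping intervals of this form.
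\end{proof}

\begin{rmq}
Neither the bound in Lemma~\ref{smoothing} nor the events $Z_k$ involve $\psi(0)$. So both theorems remain true for random initial data, and also when the norms are replaced by their suprema over all smooth initial data. The independence of the Fourier modes of $w$ was used only in Lemma~\ref{noise}.
\end{rmq}

\section{Estimates for small-scale quantities}\label{turb}

For $t\ge T_0$ we write $\{X\}=T_0^{-1}\int_t^{t+T_0}\E X(s)\,ds$. Below, $K$ stands for quantities of the form $C(1+W_5(s))^C$; all their moments are bounded. We call a time $s$ \emph{good} if $Z_6(t)$ occurs and $s\in G$. At good times $K\le C$. Moreover, if $X\ge0$ always and $X\ge a$ at good times, then $\{X\}\ge ca$.

\subsection{Results in physical space}

Let $\delta_\er\ue=\ue(\cdot+\er)-\ue$. We denote by $S_{p,\alpha}(\ell)$ the mean of $\{(\int_{\T^d}|\delta_\er\ue|^p)^\alpha\}$ over the sphere $|\er|=\ell$.

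\begin{theo}\label{incr}
There are $\nu_0,\ell_0\in(0,1)$ such that for $\nu\le\nu_0$, $0<\ell\le\ell_0$ and $\alpha>0$,
\[
S_{p,\alpha}(\ell)\overset{p,\alpha}{\sim}
\begin{cases}\ell^{\alpha p},&0<p\le1,\\ \ell^{\alpha p}(\ell+\nu)^{-\alpha(p-1)},&1\le p<\infty.\end{cases}
\]
\end{theo}

For $p\ge1$ this is of order $\ell^{\alpha p}\nu^{-\alpha(p-1)}$ in the dissipation range $\ell\lesssim\nu$, and of order $\ell^\alpha$ in the inertial range $\ell\gtrsim\nu$.

\begin{proof}
For $p\ge1$ put $\mu_p(\ell)=\ell(\ell+\nu)^{1/p-1}$. We have $|\delta_\er\ue|_p\le|\er|\,|\ue|_{1,p}$ and $|\delta_\er\ue|_p^p\le(2|\ue|_\infty)^{p-1}|\er|\,|\ue|_{1,1}$. So Lemma~\ref{smoothing} gives
\begin{equation}\label{incrup}
|\delta_\er\ue|_p\le K\mu_p(|\er|),\qquad\er\in\R^d.
\end{equation}
This proves the upper bound for $p\ge1$, and Jensen's inequality extends it to $p<1$.

For the lower bound, fix a good time $s$ and a line in $A_s$, and let $g$ be the restriction of $\psi_i$ to this line. We know that $g'\le C$. So for small $\nu_0$, Lemma~\ref{cliffs} provides an interval $I$ of length $2\lambda$, with $\lambda=c\nu$, on which $g'\le-c/\nu$. For a set of $x$ of measure $\max(\ell,\lambda)$, the segment $[x,x+\ell]$ meets $I$ in length at least $\min(\ell,\lambda)$. Indeed, if $\ell\le\lambda$ take $x$ in the left half of $I$, and otherwise take the segments containing the midpoint of $I$. For these $x$,
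\[
g(x+\ell)-g(x)\le-\frac c\nu\min(\ell,\lambda)+C\ell\le-\frac{c'\ell}{\ell+\nu},
\]
provided $\ell_0+\nu_0$ is small. Integrating over these $x$ and over $A_s$, we get $|\delta_{\ell\e_i}\psi_i|_p\ge c\mu_p(\ell)$.

Now let $|\er|=\ell$ and $|\er-\ell\e_i|\le\theta\ell$ with $\theta\le1$, and consider the longitudinal increment $\zeta=\delta_\er\ue\cdot\er/\ell$. Since $\mu_p$ is increasing and $\mu_p(\theta\ell)\le\theta^{1/p}\mu_p(\ell)$, the bound \eqref{incrup} gives
\[
|\zeta-\delta_{\ell\e_i}\psi_i|_p\le|\delta_{\er-\ell\e_i}\ue|_p+\theta|\delta_{\ell\e_i}\ue|_p\le C\theta^{1/p}\mu_p(\ell).
\]
Choose $\theta=\theta(p)$ small. Then at good times, on a fixed fraction of the sphere,
\begin{equation}\label{incrlow}
|\delta_\er\ue|_p\ge|\zeta|_p\ge c\mu_p(\ell).
\end{equation}
This settles $p\ge1$. For $p<1$, note that $\zeta$ has mean zero and that $\zeta\le\kappa\ell\le C\ell$. Hence \eqref{incrlow} with exponent $1$ yields
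\[
\int_{\T^d}|\zeta|^p\ge(C\ell)^{p-1}\int_{\T^d}\max(\zeta,0)=\tfrac12(C\ell)^{p-1}|\zeta|_1\ge c\ell^p.\qedhere
\]
\end{proof}

\subsection{Results in Fourier space}

\begin{theo}\label{spectr}
For every $C_1>0$ there is $M\ge2$ such that for $\nu\le\nu_0$, $C_1\nu\le k^{-1}\le\ell_0$ and $\alpha>0$,
\[
\Big\{\Big(k^{-1}\sum_{k/M\le|\en|\le Mk}|\hat\ue(\en)|^2\Big)^\alpha\Big\}\overset{\alpha,C_1}{\sim}k^{-2\alpha}.
\]
\end{theo}

\begin{proof}
Let $Q(\ell)$ be the mean of $|\delta_\er\ue|_2^2$ over $|\er|=\ell$. By Parseval's identity, $Q(\ell)=\sum_\en\Phi(\ell|\en|)|\hat\ue(\en)|^2$, where $\Phi(z)$ is the mean of $4\sin^2(\pi z\xi_1)$ over $|\xi|=1$. The function $\Phi$ is continuous and positive for $z>0$. It is of order $z^2$ near $0$, and it tends to $2$ at infinity by the Riemann--Lebesgue lemma. Thus
\begin{equation}\label{Q}
Q(\ell)\sim\sum_{\en}\min(1,\ell|\en|)^2\,|\hat\ue(\en)|^2.
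\end{equation}
By \eqref{incrup}, $Q(\ell)\le K\ell$ for all $\ell>0$. The sum in the statement is therefore at most $CQ(M/k)\le KM/k$, which gives the upper bound.

At good times, \eqref{incrlow} gives $Q(1/k)\ge c(C_1)/k$. In the sum \eqref{Q} with $\ell=1/k$, the modes $|\en|<k/M$ and $|\en|>Mk$ contribute at most
\[
CM^{-2}Q(M/k)+CQ\big(1/(Mk)\big)\le C/(Mk).
\]
For large $M$ the remaining modes contribute at least $c(C_1)/k$, which gives the lower bound.
\end{proof}

\end{document}
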